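\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{Res}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Hp}{\mathbb H}
\newcommand{\Nes}{\mathcal N}
\newcommand{\ii}{\mathrm i}

\title{Finite Blaschke products with prescribed critical points\\ in nearly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kraus and Roth asked for an efficient method to compute a finite Blaschke product from its critical points. We give a deterministic algorithm which does this for degree $n$ and error $\varepsilon$ in $O(n\log^{11}n+n\log^2n\,\log(1/\varepsilon))$ arithmetic operations. The bound is optimal in $n$ up to logarithmic factors. It does not depend on the data, so the points may coincide, cluster, or lie arbitrarily close to the unit circle. The algorithm inverts the Nesterov mapping between moments and positive polynomials, a problem raised by Semmler and Wegert. We add auxiliary charges to the equivalent electrostatic problem and use the Gauss curvature equation to show that the enlarged problem can be solved by continuation in $O(\log^5n)$ steps.
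\end{abstract}

\section{Introduction}

The proper holomorphic self-maps of the unit disc $\D$ are the \emph{finite Blaschke products}
\[
B(z)=c\prod_{k=1}^n\frac{z-a_k}{1-\overline a_kz},\qquad a_k\in\D,\quad |c|=1 .
\]
Such a map has $n-1$ critical points in $\D$, counted with multiplicity, and these points essentially determine it.

\begin{theorem}[Heins \cite{hei}]
Any $n-1$ points of $\D$ are the critical points of a Blaschke product of degree $n$. Two such products differ by post-composition with an automorphism of $\D$.
\end{theorem}

The classical proofs, such as those in \cite{hei} and \cite{zak}, are topological. Stephenson \cite{ste} approximates $B$ by circle packings. Kraus and Roth \cite{kr} construct it from the Gauss curvature equation and ask how to compute it; the lack of an efficient method is pointed out again in \cite[Remark 2.10]{kr2}. Semmler and Wegert \cite{sw} showed that the problem is equivalent to an electrostatic equilibrium problem and to the inversion of the Nesterov mapping, and they left the efficient inversion open. Glader and P\"orn \cite{gp} proposed a numerical model for distinct critical points and tested it on examples.

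Inverting the Nesterov mapping is a convex problem, so interior point methods apply to it (see \cite{nene}, \cite{nest}, \cite{py}, \cite{dp}). Their general theory gives $O(\sqrt n)$ Newton steps, times a logarithmic factor depending on the starting point, and each step solves a dense linear system of order $2n-1$. We know of no better proven bound.

In this paper we show that the problem can be solved in nearly linear time, uniformly in the data. As in Bishop's work on conformal mapping \cite{bis}, we count operations with exact real numbers. We allow the four arithmetic operations, square roots and comparisons. Write $\rho_B(z)=(1-|z|^2)|B'(z)|/(1-|B(z)|^2)$. This quantity is unchanged by post-composition with automorphisms, and it vanishes exactly at the critical points.

\begin{theorem}\label{main}
There is a deterministic algorithm which, given $n\ge2$, points $\xi_1,\dots,\xi_{n-1}\in\D$ and $0<\varepsilon<1/2$, uses
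\begin{equation}\label{cost}
O\big(n\log^{11}n+n\log^2n\,\log(1/\varepsilon)\big)
\end{equation}
operations and returns the coefficients of a Blaschke product $\widetilde B$ of degree $n$ with the following property. For a Blaschke product $B$ of degree $n$ with critical points $\xi_1,\dots,\xi_{n-1}$,
\[
\|\widetilde B-B\|_{H^2}\le\varepsilon,\qquad \sup_{\D}|\rho_{\widetilde B}-\rho_B|\le\varepsilon .
\]
The constant in \eqref{cost} is absolute.
\end{theorem}

After translating the problem into one about moments, we prove in Section~\ref{s3} that its solution continues analytically under perturbations of size $1/\log n$ in a suitable norm. In Section~\ref{s4} we add $O(n\log^2n)$ auxiliary charges. They provide an explicit starting point and a path which has only polylogarithmic length in that norm. Section~\ref{s5} removes the extra charges. Section~\ref{s6} performs a step along the path in nearly linear time, and Section~\ref{s7} assembles the algorithm. Throughout, $C$ and $c$ denote positive absolute constants which may change from line to line.

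\section{Moments and kernels}\label{s2}

Let $N\ge2$ and let $\Pi_N$ be the space of complex polynomials of degree less than $N$. We put $s^\#(z)=\overline{s(\overline z)}$, and inside a functional $|s|^2$ stands for $ss^\#$. A polynomial is \emph{positive} if it has exact degree $2N-2$ and is positive on $\R$. A \emph{functional} is a real linear form $\ell$ on the polynomials of degree at most $2N-2$, stored as its vector of moments. We write $\ell\preceq\ell'$ if $\ell(|s|^2)\le\ell'(|s|^2)$ on $\Pi_N$, and call $\ell$ \emph{positive} if its Hankel matrix is positive definite.

For positive $\ell$ choose a real orthonormal basis $e_1,\dots,e_N$ of $\Pi_N$ and set
\[
K_\ell(z,\zeta)=\sum_j e_j(z)e_j(\zeta),\qquad \Nes(\ell)(x)=K_\ell(x,x),\qquad \|\lambda\|_\ell^2=\sum_{j,k}\lambda(e_je_k)^2 ,
\]
where $\lambda$ is any functional. The norm $\|\lambda\|_\ell$ lies between $1$ and $\sqrt N$ times the maximum of $|\lambda(s^2)|$ over real $s$ with $\ell(s^2)=1$.

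The \emph{Nesterov mapping} $\Nes$ is a bijection from positive functionals to positive polynomials (\cite{nest}, \cite[Theorem 4]{sw}). The logarithm of the Hankel determinant of $\ell$ has derivative $\lambda\mapsto\lambda(\Nes(\ell))$ and Hessian $-\|\lambda\|_\ell^2$. Hence the inverse mapping $P\mapsto\ell_P$ is real analytic. Note that $\ell_{\tau P}=\ell_P/\tau$. We abbreviate $\|\cdot\|_P=\|\cdot\|_{\ell_P}$ and $k_P(z)=K_{\ell_P}(z,\overline z)$. Then $k_P=P$ on $\R$, and
\begin{equation}\label{basic}
k_P(z)=\max_{s\ne0}\frac{|s(z)|^2}{\ell_P(|s|^2)},\qquad |P(z)|\le k_P(z),\qquad \ell_P(P)=N .
\end{equation}

Let $\ell=\ell_P$. After adding one more arbitrary moment, let $Q$ and $S$ be the orthogonal polynomials of degrees $N$ and $N-1$, suitably scaled. Their zeros are real and simple. The Christoffel--Darboux formula and Gauss quadrature \cite{sze} give
\begin{equation}\label{gauss}
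K_\ell(z,\zeta)=\frac{Q(z)S(\zeta)-S(z)Q(\zeta)}{z-\zeta},\qquad P=SQ'-S'Q,\qquad
\ell(\sigma)=\sum_{j=1}^N\frac{\sigma(x_j)}{P(x_j)} ,
\end{equation}
where the \emph{nodes} $x_j$ are the zeros of $Q$. These are the Stieltjes polynomials and equilibrium positions of \cite{sw}. With $y=\im z$ we have $yk_P=|S|^2\im(Q/S)$. So $m=Q/S$ maps the upper half-plane $\Hp$ to itself, and $m'=P/S^2$. Therefore
\[
B_\ell(z)=\frac{(z-\ii)K_\ell(z,\ii)}{(z+\ii)K_\ell(z,-\ii)}=\frac{S(\ii)}{S(-\ii)}\cdot\frac{m(z)-m(\ii)}{m(z)-\overline{m(\ii)}}
\]
is a Blaschke product of degree $N$ on $\Hp$. Its critical points are the zeros of $P$, and the modulus of its hyperbolic derivative is $|P|/k_P$. We transfer it to $\D$ by $T(z)=\ii(1+z)/(1-z)$.

\begin{lemma}\label{l1}
If $\|\ell-\ell_P\|_P\le\varepsilon\le1/2$, then $\widetilde B=B_\ell\circ T$ and $B=B_{\ell_P}\circ T$ satisfy $\|\widetilde B-B\|_{H^2}\le4\varepsilon$ and $|\rho_{\widetilde B}-\rho_B|\le4\varepsilon$.
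\end{lemma}

\begin{proof}
In an orthonormal basis for $\ell_P$, the matrix of $K_\ell$ differs from the identity by at most $2\varepsilon$ in norm. So $\Nes(\ell)$ and $k_{\Nes(\ell)}$ differ from $P$ and $k_P$ by at most $2\varepsilon k_P$, which gives the second estimate.

Let $u=K_{\ell_P}(\cdot,-\ii)$ and $\tilde u=K_\ell(\cdot,-\ii)$, so that $\ell_P(|\tilde u-u|^2)\le4\varepsilon^2k_P(\ii)$. The quadrature formula \eqref{gauss} holds with $Q-\alpha S$ in place of $Q$ for all real $\alpha$. Averaging over $\alpha$ with the harmonic measure of $m(\ii)$ gives
\[
\ell_P(\sigma)=k_P(\ii)\int_\R\frac{\sigma(x)}{|u(x)|^2}\,\frac{dx}{\pi(1+x^2)} .
\]
Since $|B_\ell-B_{\ell_P}|\le2|\tilde u-u|/|u|$ on $\R$, the first estimate follows.
\end{proof}

We use the standard fast algorithms for polynomials of degree $O(N)$, see \cite{gg} and \cite{bgy}. Products, expansions at infinity, M\"obius substitutions, evaluation at $N$ points, summation of $N$ partial fractions and the extended Euclidean algorithm each take $O(N\log^2N)$ operations. Applied to the moment series, the Euclidean algorithm yields the three-term recurrence of $\ell$. Thus $Q$, $S$, $\Nes(\ell)$ and $B_\ell$ are available at the same cost. With $\zeta_j=T(\xi_j)$, Theorem~\ref{main} is now reduced to the following statement, in which $N=n$.

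\begin{theorem}\label{moments}
Given $\zeta_1,\dots,\zeta_{n-1}\in\Hp$ and $0<\varepsilon<1/2$, put $p=\prod(x-\overline\zeta_j)$ and $P=pp^\#$. A functional $\ell$ with $\|\ell-\ell_P\|_P\le\varepsilon$ can be computed in the number of operations given by \eqref{cost}.
\end{theorem}

\section{Analytic continuation of moments}\label{s3}

The link between critical points and the Gauss curvature equation goes back to Heins \cite{hei}; see also \cite{kr}. We use it to obtain a perturbation result in which the degree enters the radius only through its logarithm. In this section $P$ is any positive polynomial.

\begin{theorem}\label{analytic}
Let $R$ be a real polynomial of degree at most $2N-2$ with $|R|\le k_P$ on $\Hp$, and put $t_0=1/(10+20\log N)$. Let $s\in\Pi_N$ be real with $\ell_P(s^2)=1$. Then $t\mapsto\ell_{P+tR}(s^2)$ extends from $(-t_0,t_0)$ to a holomorphic function on the disc $|t|<t_0$, bounded by $CN^3$.
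\end{theorem}

\begin{proof}
1. Write $k=k_P$, $r=|P|^2/k^2\le1$ and $\Delta_h=y^2\Delta$. From $yk=|S|^2\im m$ we get
\begin{equation}\label{curv}
\Delta_h\log(yk)=-r,\qquad \Delta_h\log k=1-r .
\end{equation}
Factor $P=pp^\#$, where $p$ has its zeros in the lower half-plane, and put $U=\log(|p|^2/k)$. This function is smooth on the compact set $\overline\Hp=\Hp\cup\R\cup\{\infty\}$. It vanishes on the boundary and satisfies $-\Delta_hU=1-r\ge0$, so $U\ge0$. Taking $s=p$ in \eqref{basic} gives $|p|^2\le Nk$. Thus
\begin{equation}\label{U}
0\le U\le\log N .
\end{equation}

2. Let $\Lambda=\frac12+\log N$. For real $v$ smooth on $\overline\Hp$ we claim, in the maximum norm,
\begin{equation}\label{max}
(2r-\Delta_h)v=F+rG\quad\Longrightarrow\quad\|v\|\le\Lambda\|F\|+\tfrac12\|G\| .
\end{equation}
Indeed, $(2r-\Delta_h)(\frac12+U)=1+2rU\ge1$. For $A>\|F\|$ the function $W=v-A(\frac12+U)-\frac12\|G\|$ therefore satisfies $(2r-\Delta_h)W<0$. At a maximum point of $W$ we have $\Delta_hW\le0$; this includes boundary points, where $\Delta_hW=0$. Hence $W<0$. The same applies to $-v$, and \eqref{max} follows.

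3. For real $|t|<1$ the polynomial $P_t=P+tR$ is positive. Put $k_t=k_{P_t}$ and $v_t=\log(k/k_t)=\sum_{j\ge1}v^{(j)}t^j$, where the expansion holds for small $t$ and has coefficients smooth on $\overline\Hp$. By \eqref{curv},
\begin{equation}\label{pert}
(2r-\Delta_h)v_t=-\Big(2t\,\frac{\re(P\overline R)}{k^2}+t^2\frac{|R|^2}{k^2}\Big)e^{2v_t}-r\,(e^{2v_t}-1-2v_t).
\end{equation}
By \eqref{max}, the series $V(t)=\sum\|v^{(j)}\|t^j$ is majorized coefficientwise by
\[
\Lambda(2t+t^2)e^{2V}+\tfrac12(e^{2V}-1-2V).
\]
The $j$-th coefficient of this expression involves only earlier coefficients of $V$. Its value at $t=t_0=1/(20\Lambda)$, $V=1/4$ is less than $1/4$. Induction on the partial sums gives $V(t_0)\le1/4$.

Now \eqref{pert} shows that $\sum\|\Delta_hv^{(j)}\|t_0^j\le C$. The interior gradient estimate on discs of radius $y/2$ then gives $\sum\|y\nabla v^{(j)}\|t_0^j\le C$. So $v_t$ and $y\,\partial v_t$ extend holomorphically to $|t|<t_0$, bounded by $C$.

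4. It remains to express the moments through $v_t$. Let $b=p^\#/p$. Choose a smooth function $\chi$ of $|b|$ on $\Hp$ with $0\le\chi\le1$, equal to $1$ where $|b|\le1/4$ and to $0$ where $|b|\ge1/2$. By the Schwarz--Pick lemma $|\nabla\chi|\le C/y$. Where $|b|\ge1/4$, \eqref{U} gives $|P|=|b||p|^2\ge k/4$. Hence $|P_t|\ge k/5$ there for all complex $|t|<t_0$.

Let $t$ be real, let $Q,S$ belong to $P_t$, and put $\sigma=s^2$ and $g=\sigma Q'/(P_tQ)$. By \eqref{gauss}, $\ell_{P_t}(\sigma)$ is the sum of the residues of $g$ on $\R$. The residues in $\Hp$ add up to $-\frac1\pi\int g\,\overline\partial\chi\,dA$, those in the lower half-plane to the conjugate number, and all residues together to $N(\sigma/P_t)(\infty)$. The function $\gamma_t=\partial\log(yk_t)$ satisfies
\[
\frac{Q'}Q-\gamma_t=-\frac{P_t\,\overline Q}{2\ii\,Q\,yk_t},\qquad \overline\partial\gamma_t=-\frac{|P_t|^2}{4y^2k_t^2}.
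\]
Thus $g-\sigma\gamma_t/P_t$ is smooth in $\Hp$, and an integration by parts yields
\[
\ell_{P_t}(\sigma)=N\frac{\sigma}{P_t}(\infty)+\frac2\pi\re\int_\Hp\Big(\frac{\sigma}{P_t}(\gamma_0-\partial v_t)\,\overline\partial\chi-\chi\,\frac{\sigma\,P_t(\overline z)\,e^{2v_t}}{4y^2k^2}\Big)dA .
\]
The first term and the integral extend holomorphically to $|t|<t_0$. So does the real part, since $\re F(t)=\frac12(F(t)+\overline{F(\overline t)})$ for real $t$.

We have $|\sigma|\le k$, so the first term is at most $2N$. Also $|\gamma_0|\le N/y$, because the Lagrange polynomials of the nodes form an orthogonal basis with only real zeros. So the integrand is at most $CN/y^2$, and it is supported in $\{|b|\le1/2\}$. On that set some factor $b_j$ of $b$ has $1-|b_j|^2\ge3/(4N)$. The set is therefore covered by $N-1$ discs of hyperbolic area at most $CN$. This gives the bound $CN^3$.
\end{proof}

To follow a path $P_0+e^\beta\widehat P$ with Theorem~\ref{analytic}, we want to compare its kernels with $k_{P_0}$. Unfortunately a larger polynomial can have a much smaller kernel.
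\medskip

{\bfseries Example 1.} The polynomial $P=(1+x^2)^{N-1}$ corresponds to $B(z)=z^N$, and $k_P(\ii)=4^{N-1}/N$, so \eqref{U} is sharp. The real polynomial $Z$ which equals $\re(x+\ii)^{N-1}$ on $\R$ has only real zeros, and $Z^2\le P$. The kernels of $Z^2+\tau P$ tend to $Z(z)Z(\zeta)$ as $\tau\to0$, and $|Z(\ii)|^2=4^{N-2}$. A factor $N/4$ is lost.
\medskip

In the next section we construct a starting point for which the loss is only $\log^2N$.

\section{Auxiliary charges}\label{s4}

Let $q$ be a polynomial of degree $N-1$ with all zeros in the lower half-plane. On $\R$ we write
\[
\theta=\frac{q^\#}q=e^{\ii\varphi},\qquad \varphi'(x)=\sum_{q^\#(a)=0}\frac{2\im a}{|x-a|^2},\qquad X=\Big\{\frac sq:s\in\Pi_N\Big\}.
\]
The \emph{phase} of an arc of $\R\cup\{\infty\}$ is its measure with respect to $d\varphi$. The norms $\|f\|_2$ and $\|f\|_\infty$ also refer to $d\varphi$. These notions are invariant under automorphisms of $\Hp$. The next lemma is a known Bernstein inequality for rational functions (compare \cite[Chapter 7]{be}), and we include its short proof.

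\begin{lemma}\label{bern}
For $f\in X$ we have $\|df/d\varphi\|_2\le\|f\|_2$. If $H=\sum|f_j|^2$ with $f_j\in X$, then $|dH/d\varphi|\le2\|H\|_\infty$.
\end{lemma}

\begin{proof}
The functions $f/\theta$ and $f/\theta^2$ are bounded in the lower half-plane. Hence
\[
f'(t)=\frac1{2\pi\ii}\int_\R f(x)\Big(1-\frac{\theta(t)}{\theta(x)}\Big)^2\frac{dx}{(x-t)^2}
\]
for $t\in\Hp$, and by continuity for $t\in\R$. The modulus of the kernel is symmetric in $x$ and $t$. Its integral in $x$ equals $\varphi'(t)$, as we see by taking $f=\theta$. The first assertion follows by Cauchy--Schwarz, and the second by applying the formula to the vector $(f_j)$.
\end{proof}

Consequently, if $0<h\le1$ and $\R\cup\{\infty\}$ is divided into arcs $I$ of phase between $h/2$ and $h$, then
\begin{equation}\label{pp}
\sum_I\max_I|f|^2\le(2/h+2)\|f\|_2^2,\qquad f\in X .
\end{equation}

We now choose $q$, starting from the points $\zeta_j$ of Theorem~\ref{moments}. The construction plays the role of a compressed quadtree \cite{ck}. For $a\in\Hp$ let $J(a)=[\re a-\im a,\re a+\im a]$. Let $y_1<y_2<\dots$ be the endpoints of the intervals $J(\zeta_j)$. Let $A$ be the list consisting of $\zeta_1,\dots,\zeta_{n-1}$ and of all points $a$ with $J(a)=[y_j,y_{j+2^l}]$ for some $j\ge1$, $l\ge0$. Then $|A|=O(n\log n)$. With a sufficiently large absolute constant $C_0$ we put
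\[
M=\lceil C_0\log n\rceil,\qquad q(x)=\prod_{a\in A}(x-\overline a)^M,\qquad N=M|A|+1=O(n\log^2n).
\]
Note that $M$, $\log n$ and $\log N$ are comparable. The point of the construction is that, seen from any real point, $A$ splits into two groups, each marked by an element of $A$.

\begin{lemma}\label{two}
Let $t\in\R$, $\delta=\min_{a\in A}|a-t|$, $A_1=\{a\in A:|a-t|\le2\delta\}$ and $A_2=A\setminus A_1$. For $\nu=1,2$ there are $g_\nu\in A$ and an automorphism $v_\nu$ of $\Hp$ with
\[
v_\nu(t)=\infty,\qquad v_\nu(g_\nu)=\ii,\qquad |v_\nu(a)|\le31\quad(a\in A_\nu).
\]
Moreover, $|g_1-t|\le3\delta$ and $|a-g_1|\le4\im g_1$ for $a\in A_1$.
\end{lemma}

\begin{proof}
For a nonempty $A'\subset A$ let $J$ be the smallest interval containing all $J(a)$, $a\in A'$. It is the union of two intervals $[y_j,y_{j+2^l}]$. So there is $g\in A$ with $J(g)\subset J$ and $\im g\ge|J|/4$. Both $g$ and $A'$ lie in the closed disc with diameter $J$. Hence
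\[
|a-g|\le4\im g\quad(a\in A'),\qquad |g-t|\le\sqrt2\max_{a\in A'}|a-t| .
\]
Let $g_1$ be this point for $A'=A_1$. If $A_2$ is empty, put $g_2=g_1$. Otherwise let $g_2$ be this point for $A'=\{a_1,a_2\}$, where $a_\nu\in A_\nu$ is nearest to $t$. With $d=|a_2-t|$ we have $|a_1-a_2|\ge d/2$, so $\im g_2\ge d/8$ and $|g_2-t|\le\sqrt2\,d$.

Put $u=1/(t-z)$ and $v_\nu=(u-\re u(g_\nu))/\im u(g_\nu)$. Then
\[
|v_\nu(a)-\ii|=\frac{|a-g_\nu|\,|g_\nu-t|}{|a-t|\,\im g_\nu}.
\]
This is at most $12$ on $A_1$ for $\nu=1$, and at most $8\sqrt2(1+\sqrt2)<30$ on $A_2$ for $\nu=2$.
\end{proof}

Fix $t$ and write $v=v_\nu$. With $a$ running through $A_\nu$ and one more copy of $g_\nu$, define
\[
\theta_\nu=\prod_a\frac{v-v(a)}{v-\overline{v(a)}},\qquad \mu_\nu=\sum_a\im v(a)\ge1 .
\]
Then $\theta_\nu=1-2\ii\mu_\nu/v+O(v^{-2})$ at infinity. On the real line we have
\begin{equation}\label{theta}
\frac M2|d\theta_\nu|\le d\varphi\le M\big(|d\theta_1|+|d\theta_2|\big),\qquad
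\frac{8\mu_\nu}{9v^2}\le\Big|\frac{d\theta_\nu}{dv}\Big|\le\frac{8\mu_\nu}{v^2}\quad(|v|\ge62).
\end{equation}
Our starting point is the explicit positive functional
\[
\ell_0(\sigma)=\frac1{2\pi}\int_\R\frac{\sigma}{|q|^2}\,d\varphi,\qquad P_0=\Nes(\ell_0).
\]

\begin{lemma}\label{chr}
On $\R$ we have $c/M\le P_0/|q|^2\le C$.
\end{lemma}

\begin{proof}
By \eqref{basic}, $P_0(t)/|q(t)|^2$ is the maximum of $2\pi|f(t)|^2/\|f\|_2^2$ over $X$. So the upper bound follows from \eqref{pp}. For the lower bound let $k=\lfloor M/2\rfloor-2$ and
\[
f_\nu=\frac{v_\nu(1-\theta_\nu)}{2\ii\mu_\nu}\Big(\frac{v_\nu}{v_\nu+\ii}\Big)^k,\qquad f=f_1f_2 .
\]
Counting poles shows that $f\in X$, and $f(t)=1$. By \eqref{theta}, $|f_\nu|\le\min(|v_\nu|/\mu_\nu,4)$ for real $|v_\nu|\ge62$. On the rest of the line $|f_\nu|\le62e^{-ck}\le1/N$, if $C_0$ is large. Thus $|f_\nu|\le4$ and, by \eqref{theta} again, $\int|f_\nu|^2|d\theta_\nu|\le C$. Therefore $\|f\|_2^2\le CM$.
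\end{proof}

\begin{theorem}\label{mono}
Let $\widetilde P$ be a positive polynomial of degree $2N-2$ with $P_0\le\widetilde P\le\Gamma|q|^2$ on $\R$, where $\Gamma\ge1$. Then
\[
\ell_{\widetilde P}\preceq CM\log(M\Gamma)\,\ell_0,\qquad k_{P_0}\le CM\log(M\Gamma)\,k_{\widetilde P}.
\]
\end{theorem}

\begin{proof}
Let $x_j$ be the nodes of $\ell_{\widetilde P}$. By \eqref{gauss} and Lemma~\ref{chr},
\begin{equation}\label{sum}
\ell_{\widetilde P}(|qf|^2)\le CM\sum_j|f(x_j)|^2,\qquad f\in X.
\end{equation}
In view of \eqref{pp} and \eqref{basic}, it suffices to show that an arc $I$ of phase at most $10^{-3}$ contains at most $C\log(M\Gamma)$ nodes.

1. Apply Lemma~\ref{two} to a finite point $t\in I$. By \eqref{theta}, each of the two arcs from $v_\nu=\infty$ to $v_\nu=\pm200M\mu_\nu$ has phase at least $1/450$. So $|v_\nu|\ge200M\mu_\nu$ on $I$.

Let $\Omega$ be the set where $|v_\nu|>100M\mu_\nu$ for both $\nu$. There the factor of $\theta$ belonging to $a\in A_\nu$ has modulus at most $(1+4\im v_\nu(a)/|v_\nu|)^M$, so $|\theta|\le2$. Every $f\in X$ satisfies $|f|\le\|f\|_\infty\max(1,|\theta|)$, by the maximum principle in the two half-planes. In the coordinate $u$, the set $\Omega$ is the exterior of two discs. Cauchy's formula therefore gives
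\[
f=f(t)+\sum_{\nu=1}^2\sum_{l\ge1}c_{\nu l}\Big(\frac{100M\mu_\nu}{v_\nu}\Big)^l,\qquad |c_{\nu l}|\le2\|f\|_\infty .
\]
Hence for each $k$ there is a space of dimension at most $2k+1$ which approximates every $f\in X$ on $I$ with error at most $4\cdot2^{-k}\|f\|_\infty$.

2. Suppose that $I$ contains $2k+2$ nodes. Choose a unit vector $(\gamma_j)$ supported on them such that $\sum\gamma_jh(x_j)=0$ for all $h$ in that space. Let $f\in X$ take the values $\overline\gamma_j$ at all $N$ nodes. By \eqref{basic} and \eqref{sum}, $\|f\|_\infty^2\le CM\Gamma$. Thus
\[
1=\sum\gamma_jf(x_j)\le C\,2^{-k}\sqrt{(k+1)M\Gamma},
\]
and $k\le C\log(M\Gamma)$.
\end{proof}

\section{Removing the auxiliary charges}\label{s5}

Let $p$ and $P$ be as in Theorem~\ref{moments}. We raise the degree of $P$ to $2N-2$ by a factor with double real zeros. In electrostatic terms, the auxiliary charges end up on the real line, where each pair cancels one movable charge.

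Write $q=pq_1$ and $\psi=q_1^\#/q_1$. Then $\varphi'/2\le|\psi'|\le\varphi'$ on $\R$. Put $\eta=1/(50N^2)$ and let $E$ consist of $\infty$ and the points $\re a\pm\im a/\eta$, $a\in A$. Since $|E|\le N$, the midpoint $\alpha$ of the largest gap of $\psi(E)$ on the unit circle has distance at least $1/N$ from $\psi(E)$. The polynomial
\[
Z=\frac{q_1^\#-\alpha q_1}{2\ii\sqrt\alpha}
\]
is real and has $N-n$ simple real zeros $t_k$, the solutions of $\psi=\alpha$. On $\R$ we have
\begin{equation}\label{hat}
\widehat P:=PZ^2=\omega^2|q|^2,\qquad \omega:=\tfrac12|\psi-\alpha| .
\end{equation}
The function $\omega$ is comparable to the phase distance from the set $\{t_k\}$.

\begin{lemma}\label{lag}
There are $L_k\in X$ with $L_k(t_l)=\delta_{kl}$ and $\|L_k\|_\infty\le CN^4$.
\end{lemma}

\begin{proof}
1. Apply Lemma~\ref{two} to $t=t_k$. We claim that $\delta\varphi'(t)\ge\eta^2$. Suppose not. Then $\im g_1<5\eta^2\delta$, and hence $0.9\delta\le|\re g_1-t|\le1.1\delta$. One of the points $e=\re g_1\pm\im g_1/\eta$ lies between $\re g_1$ and $t$. Let $I$ be the interval from $e$ to $t$.

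For $a\in A_1$ and $x\in I$ we have $\im a\le5\im g_1$ and $|x-a|\ge|x-\re g_1|/2$. So these points, with their multiplicities, contribute at most $40N\eta$ to the phase of $I$. For $a\in A_2$ we have $|x-a|\ge0.45|t-a|$. So these points contribute at most $6\delta\varphi'(t)\le6\eta^2$. Thus $|\alpha-\psi(e)|\le46N\eta<1/N$, contrary to the choice of $\alpha$.

2. Take $a\in A$ with $|a-t|=\delta$ and put
\[
L_k(x)=\frac{(\psi(x)-\alpha)(x-a)}{(x-t)\,\psi'(t)\,(t-a)} .
\]
This function belongs to $X$ and has the required values. For $|x-t|\le\delta/2$ we have $\varphi'(x)\le4\varphi'(t)$, so $|L_k|\le12$. For other real $x$ we have $|x-a|\le3|x-t|$, so $|L_k|\le12/\eta^2$.
\end{proof}

\begin{lemma}\label{extract}
For every $c_1>0$ there is $C_1$ with the following property. If $0<\tau\le N^{-C_1}$ and $\ell=\ell_{\widehat P+\tau P_0}$, then the functional $\ell'(\sigma)=\ell(Z^2\sigma)$, $\deg\sigma\le2n-2$, satisfies $\|\ell'-\ell_P\|_P\le c_1$.
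\end{lemma}

\begin{proof}
Let $s_1,\dots,s_n$ be a real orthonormal basis for $\ell'$. Complete $Zs_1,\dots,Zs_n$ by $e_1,\dots,e_{N-n}$ to a real orthonormal basis for $\ell$. Then
\begin{equation}\label{split}
Z^2\sum s_j^2+\sum e_j^2=PZ^2+\tau P_0 .
\end{equation}
We estimate the trace and the determinant of $G=(\ell_P(s_js_l))$.

1. Put $H=\sum|s_j/p|^2$, and note that $s_j/p\in X$. By \eqref{split}, \eqref{hat} and Lemma~\ref{chr}, $H\omega^2\le\omega^2+C\tau$. Within phase distance $\tau^{1/3}$ of a maximum point of $H$ there is a point with $\omega\ge c\tau^{1/3}$. Lemma~\ref{bern} gives $(1-2\tau^{1/3})\|H\|_\infty\le1+C\tau^{1/3}$. Thus $\sum s_j^2\le(1+C\tau^{1/3})P$, and \eqref{gauss} shows that
\[
\operatorname{tr}G\le n(1+C\tau^{1/3}).
\]

2. Put $\tilde e_j=q\sum_kL_k\,e_j(t_k)/q(t_k)$. Then $\tilde e_j-e_j\in Z\Pi_n$. By \eqref{split}, the function $\widetilde H=\sum|\tilde e_j/q|^2$ equals $\tau P_0/|q|^2$ at each $t_k$. By Lemmas \ref{chr} and \ref{lag}, both functions are bounded by $\tau N^C$. Lemma~\ref{bern} and the lower bound in Lemma~\ref{chr} now give
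\[
\widetilde H-\frac{\tau P_0}{|q|^2}\le\tau N^C\omega\le N^C(\tau^{3/2}+\tau^{1/2}\omega^2)\le\gamma\Big(\frac{\tau P_0}{|q|^2}+\omega^2\Big),
\]
where $\gamma=N^C\tau^{1/2}$ with a larger $C$.

Let $s_1^*,\dots,s_n^*$ be a real orthonormal basis for $\ell_P$. The squared moduli of the $N$ polynomials $Zs_j^*$, $\tilde e_j$ add up to at most $(1+\gamma)(\widehat P+\tau P_0)$ on $\R$. Their Gram matrix with respect to $\ell$ therefore has trace at most $(1+\gamma)N$, and hence determinant at most $(1+\gamma)^N$. Replacing $\tilde e_j$ by $e_j$ does not change the determinant, so it equals $\det(\ell'(s_j^*s_l^*))=1/\det G$.

3. The eigenvalues $\lambda_j$ of $G$ thus satisfy $\sum(\lambda_j-1-\log\lambda_j)\le N^C\tau^{1/3}$. Since $\|\ell'-\ell_P\|_P^2=\sum(1/\lambda_j-1)^2$, the lemma follows.
\end{proof}

\section{Fast corrections}\label{s6}

In this section $N\ge2$ is arbitrary, and $q$ is any polynomial of degree $N-1$ with known zeros in the lower half-plane. We call a positive polynomial $P$ \emph{admissible} if $\Gamma^{-1}\le P/|q|^2\le\Gamma$ on $\R$, where $\Gamma=N^{C}$ with a fixed exponent.

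Our aim is to improve a rough approximation of $\ell_P$. We first locate its nodes, using a divide and conquer root count in the spirit of Ben-Or and Tiwari \cite{bt}. Measuring the error by phase makes the cost independent of the data.

\begin{lemma}\label{nodes}
If $\ell$ is positive and $\Nes(\ell)$ is admissible, then $O(N\log^4N)$ operations suffice to find distinct reals $\tilde x_1,\dots,\tilde x_N$ and weights $w_j>0$ such that $\ell^\flat=\sum w_j\delta_{\tilde x_j}$ satisfies $\ell/2\preceq\ell^\flat\preceq2\ell$.
\end{lemma}

\begin{proof}
1. Let $L=\lceil32N^2\Gamma^2\rceil$. Sort the points $\re a\pm L\im a$, where $q^\#(a)=0$, and divide each bounded gap into $L^2$ equal parts. We do not store this grid, since any of its $N^{O(1)}$ points can be computed from its index. Each $a$ contributes at most $4/L$ to the phase of any cell, including the two unbounded cells. So every cell has phase at most $4N/L$.

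2. The nodes $x_j$ are the eigenvalues of the Jacobi matrix of $\ell$. Delete its middle row and column, and repeat this in the two remaining blocks. The characteristic polynomials $\chi_I$ of all the resulting blocks $I$ are obtained from the recurrence by multiplying $2\times2$ polynomial matrices.

Let $n_I(x)$ count the eigenvalues of $I$ in $(-\infty,x]$. If $I_1,I_2$ are the sub-blocks of $I$, interlacing gives $n_I-n_{I_1}-n_{I_2}\in\{0,1\}$. The parity of $n_I(x)$ is determined by the sign of $\chi_I$ just to the right of $x$. As $\chi_I$ has simple zeros, that sign can be read from $\chi_I(x)$ and $\chi_I'(x)$.

So, once the cells of the eigenvalues of $I_1$ and $I_2$ are known, those of $I$ are found by simultaneous binary search. This takes $O(\log N)$ rounds of multipoint evaluation. Over all $O(\log N)$ levels the cost is $O(N\log^4N)$.

3. Let $\tilde x_j$ be a finite endpoint of the cell of $x_j$, and let $w_j=1/\Nes(\ell)(\tilde x_j)$. Suppose that $\ell(|s|^2)=1$. Then $|s|^2\le\Nes(\ell)$ on $\R$, and by Lemma~\ref{bern} the derivative of $|s|^2/\Nes(\ell)$ with respect to $\varphi$ is at most $4\Gamma^2$ in modulus. By \eqref{gauss}, $|\ell^\flat(|s|^2)-1|\le16N^2\Gamma^2/L\le1/2$. In particular $\ell^\flat$ is positive, so the $\tilde x_j$ are distinct.
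\end{proof}

In terms of the nodes, the Hessian becomes a graph Laplacian. We approximate it by a sparse one, as is customary for kernel graphs \cite{acss}, and solve by nested dissection \cite{lrt}.

\begin{lemma}\label{hess}
Let $\ell^\flat=\sum_{j=1}^Nw_j\delta_{x_j}$ with given distinct $x_j$ and $w_j>0$. There is a quadratic form $\mathfrak q$ on functionals with $c\|\lambda\|_{\ell^\flat}^2\le\mathfrak q(\lambda)\le C\|\lambda\|_{\ell^\flat}^2$ and the following property. After $O(N\log^4N)$ operations of preparation, the minimizer of $\frac12\mathfrak q(\lambda)+\lambda(R)$ can be computed in $O(N\log^2N)$ operations for any real $R$ of degree at most $2N-2$.
\end{lemma}

\begin{proof}
1. Let $Q=\prod(x-x_j)$ and $r_j=1/(w_jQ'(x_j)^2)$. The polynomials $e_j=\sqrt{r_j}\,Q/(x-x_j)$ are orthonormal. Consider the functionals
\[
\lambda(\sigma)=\sum_jd_jw_j\sigma(x_j)+\sum_jy_j\res_{x_j}\frac{\sigma}{Q^2}.
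\]
Evaluating them on the products $e_je_k$ gives
\begin{equation}\label{dir}
\|\lambda\|_{\ell^\flat}^2=\sum_jd_j^2+2\sum_{j<k}\frac{r_jr_k}{(x_j-x_k)^2}(y_j-y_k)^2 .
\end{equation}
By dimension, every functional has this form, with $y$ unique up to a constant. Multipoint evaluation expresses $\lambda(R)$ in the coordinates $(d,y)$. Summing partial fractions and expanding at infinity converts $(d,y)$ to moments. So only the last sum in \eqref{dir} needs attention.

2. We split the set of nodes recursively. Let $Y$ be a set of $m\ge20$ nodes, and let $I_0$ be a shortest interval containing $\lceil m/10\rceil$ of them. In each of the two adjacent intervals of length $|I_0|$ choose a point at distance at least $|I_0|/(2m+2)$ from $Y$. Let $I$ be the interval between the two points. It is covered by four intervals shorter than $I_0$, so it contains between $m/10$ and $2m/5$ nodes. We split $Y$ into $Y\cap I$ and $Y\setminus I$. The recursion has depth $O(\log N)$.

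Divide $Y\cap I$ into $O(\log m)$ classes, according to the nearer endpoint of $I$ and the dyadic size of the distance to it. If $x_j$ and $x_{j_0}$ are in one class and $x_k\notin I$, then $|x_j-x_k|$ and $|x_{j_0}-x_k|$ agree within a factor $2$. So, within a factor $4$, the weights in \eqref{dir} between this class and $Y\setminus I$ are products $a_jb_k$, with $a_j=r_j$ and $b_k=r_k/(x_{j_0}-x_k)^2$.

Put $a=\sum a_j$ and $b=\sum b_k$, and let $y',y''$ be the corresponding weighted means of $y$ on the two sets. With $V=b\sum a_j(y_j-y')^2+a\sum b_k(y_k-y'')^2$ we have
\begin{align*}
\sum_{j,k}a_jb_k(y_j-y_k)^2&=V+ab\,(y'-y'')^2,\\
\min_v\Big(b\sum_ja_j(y_j-v)^2+a\sum_kb_k(y_k-v)^2\Big)&=V+\tfrac12ab\,(y'-y'')^2 .
\end{align*}
We replace the first expression by the second, which is the energy of a star with one new vertex. Within the final sets of fewer than $20$ nodes we keep the original terms. This defines $\mathfrak q$.

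3. Minimizing now means solving a Laplacian system on a connected graph with $O(N)$ vertices. Eliminate first the original nodes, and then the new vertices from the deepest splits upwards. A vertex created when $Y$ is split is joined only to nodes of $Y$. Hence, when a vertex is eliminated, its neighbours belong to its own final set or to the splits on its own branch of the recursion. There are $O(\log^2N)$ of them. So the factorization costs $O(N\log^4N)$ and each solution costs $O(N\log^2N)$.
\end{proof}

\begin{lemma}\label{corr}
There is an absolute constant $0<c_2<1/2$ with the following property. Given an admissible $P$ and a functional $\ell$ with $\|\ell-\ell_P\|_P\le c_2$, one can compute $\ell'$ with $\|\ell'-\ell_P\|_P\le\varepsilon$ in $O(N\log^4N+N\log^2N\log(1/\varepsilon))$ operations.
\end{lemma}

\begin{proof}
The polynomial $\Nes(\ell)$ is within a factor $2$ of $P$, so Lemmas \ref{nodes} and \ref{hess} apply. The function $\Phi(\ell)=\ell(P)-\log\det(\ell(x^{j+k}))_{j,k=0}^{N-1}$ has its minimum at $\ell_P$. Its derivative is $\lambda\mapsto\lambda(P-\Nes(\ell))$ and its Hessian is $\|\lambda\|_\ell^2$. After multiplying $\mathfrak q$ by a constant, the Hessian lies between $c\,\mathfrak q$ and $\mathfrak q$ on the ball $\|\ell-\ell_P\|_P\le1/2$.

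For small $c_2$, this ball contains the $\mathfrak q$-ball about $\ell_P$ through the initial point. There the gradient step
\[
\ell\mapsto\ell+\operatorname*{argmin}_\lambda\big(\tfrac12\mathfrak q(\lambda)+\lambda(P-\Nes(\ell))\big)
\]
reduces the $\mathfrak q$-distance to $\ell_P$ by the factor $1-c$. Each step costs $O(N\log^2N)$.
\end{proof}

\section{The algorithm}\label{s7}

We return to the notation of Sections \ref{s4} and \ref{s5} and consider the path
\[
P_{[\beta]}=P_0+e^\beta\widehat P,\qquad \ell_{[\beta]}=\ell_{P_{[\beta]}},\qquad \beta\in\R.
\]

\begin{proof}[Proof of Theorem~\ref{moments}]
1. \emph{Preparation.} The list $A$, the polynomials $q$, $Z$, $\widehat P$ and the number $\alpha$ are found by sorting, multiplication and multipoint evaluation. The Euclidean algorithm gives the partial fraction decomposition $\varphi'/|q|^2=V/(q^\#)^2+V^\#/q^2$. By the residue theorem, the moments of $\ell_0$ are $\ii$ times the coefficients of $V/(q^\#)^2$ at infinity. We then compute $P_0$. All this costs $O(N\log^2N)$.

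2. \emph{Regularity of the path.} Let $C_1$ be the constant of Lemma~\ref{extract} for $c_1=c_2/2$, and let $\beta\le C_1\log N+1$. By Lemma~\ref{chr} and \eqref{hat}, $P_{[\beta]}$ is admissible. By \eqref{basic} and Theorem~\ref{mono},
\[
|e^\beta\widehat P|\le|P_{[\beta]}|+|P_0|\le k_{P_{[\beta]}}+k_{P_0}\le C\log^2N\;k_{P_{[\beta]}}\qquad\text{on }\Hp .
\]
Now $P_{[\beta+t]}=P_{[\beta]}+(e^t-1)e^\beta\widehat P$, so Theorem~\ref{analytic} applies. For real $s$ with $\ell_{[\beta]}(s^2)=1$, the function $t\mapsto\ell_{[\beta+t]}(s^2)$ is holomorphic and bounded by $CN^3$ in the disc $|t|<\varrho$, where $\varrho=c/\log^3N$.

3. \emph{One step.} Let $m=O(\log N)$ be an integer to be fixed, and take $h$ between $\varrho/(8m)$ and $\varrho/(4m)$. We call $\tilde\ell_{[\beta]}$ \emph{accurate} if $\|\tilde\ell_{[\beta]}-\ell_{[\beta]}\|_{P_{[\beta]}}\le4^{-m}$. Suppose we have accurate functionals for $\beta-h,\dots,\beta-mh$, and extrapolate:
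\[
\ell=\sum_{j=1}^m(-1)^{j+1}\binom mj\tilde\ell_{[\beta-jh]} .
\]
Take $s$ as in step 2. By Cauchy's estimate, the $m$-th backward difference of $\ell_{[\beta]}(s^2)$ is at most $CN^3\,m!\,(2h/\varrho)^m\le CN^32^{-m}$. The errors in the previous values contribute at most $2^m4^{-m}CN^3$. Hence
\[
\|\ell-\ell_{[\beta]}\|_{P_{[\beta]}}\le CN^{7/2}2^{-m}.
\]
We fix $m$ so that this is at most $c_2$, and also $4^{-m}\le c_2/4$. Lemma~\ref{corr} then turns $\ell$ into an accurate $\tilde\ell_{[\beta]}$ in $O(N\log^4N)$ operations.

4. \emph{The start.} We have $\widehat P=(pZ)(pZ)^\#$ and $\ell_0(\widehat P)\le N$. So $|\widehat P|\le Nk_{P_0}$ by \eqref{basic}. Theorem~\ref{analytic} at $P_0$ and the Schwarz lemma give $\|\ell_{[\beta]}-\ell_0\|_{P_0}\le N^Ce^\beta$ for $\beta\le-C\log N$. Thus $\ell_0$ itself is accurate for all $\beta\le-C\log N$, with a larger $C$. This provides the first $m$ values. We choose the initial $e^\beta$ and $e^h$ rational, so no exponentials have to be evaluated.

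5. \emph{The end.} After $O(\log N/h)=O(\log^5N)$ steps we reach $\beta\ge C_1\log N$. The cost so far is $O(N\log^9N)=O(n\log^{11}n)$. With $\tau=e^{-\beta}$ we have $\ell_{\widehat P+\tau P_0}=e^\beta\ell_{[\beta]}$. One polynomial multiplication gives
\[
\ell(\sigma)=e^\beta\,\tilde\ell_{[\beta]}(Z^2\sigma),\qquad\deg\sigma\le2n-2 .
\]
Restricting to a subspace does not increase the relative error $4^{-m}$. So Lemma~\ref{extract} yields $\|\ell-\ell_P\|_P\le c_2/2+2\cdot4^{-m}\le c_2$. Finally we apply Lemma~\ref{corr} with $n$ and $p$ in place of $N$ and $q$. This is allowed since $P=|p|^2$, and it costs $O(n\log^4n+n\log^2n\log(1/\varepsilon))$.
\end{proof}

Together with Lemma~\ref{l1}, this proves Theorem~\ref{main}.

\section{Concluding remarks}

For a fixed accuracy, the following tasks need only $n(\log n)^{O(1)}$ operations, wherever the critical points lie:
\begin{itemize}
\itemsep0mm
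\item[(i)] computing the Blaschke product, in the sense of Theorem~\ref{main};
\item[(ii)] inverting the Nesterov mapping at a polynomial given by its zeros, in the sense of Theorem~\ref{moments}.
\end{itemize}
Reading the input already takes $n-1$ operations. The polynomials $Q$ and $S$ obtained along the way are exact Stieltjes polynomials for a perturbed polynomial $\widetilde P$ with $|\widetilde P-P|\le2\varepsilon k_P$.

Our result concerns approximation in exact arithmetic. We make no claim about stability in floating point arithmetic or about bit complexity, and we have not tried to reduce the constants or the exponent $11$. It would be interesting to know whether the auxiliary charges can be avoided. For inner functions of infinite degree, the analogue of Heins' theorem has recently been proved by Ivrii \cite{ivr}, and an effective version of it is a natural next question.

\end{document}
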